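\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cyclic}{V_{\mathrm{cyclic}}}
\newcommand{\cocyclic}{V_{\mathrm{cocyclic}}}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\sgn}{sgn}

\title{Two-colored point sets and the non-negativity\\ of the $g$-matrix in rank $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Streltsova and Wagner proved that the small $g$-matrix of every configuration of $n$ vectors in general position in $\R^3$ is non-negative. From this they derived the case $d=n-4$ of the Eckhoff--Linhart--Welzl conjecture on sublevels in arrangements, and Hill's bound for spherical arc drawings of $K_n$.

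We give a short planar proof. Color the vectors red and blue according to a halving plane, and let $B_k$ and $M_k$ count the bichromatic and the monochromatic vertices of level at most $k$ in the dual arrangement. We show that $g_{0,k}=B_k/2$ and $g_{1,k}=M_k-B_k/2$. The theorem thus says that $B_k\leq 2M_k$, which we prove by rotating a direction through a half-turn. Complete proofs of both applications are included.
\end{abstract}

\section{Introduction}

This note concerns three counting problems for vectors in $\R^3$, about levels, linear dependencies, and crossings. Streltsova and Wagner~\cite{SW} connected them through the \emph{$g$-matrix}, and their main theorem is that this matrix is non-negative. Our purpose is to give a simpler proof.

Throughout, $V=\{v_1,\dots,v_n\}\subset\R^3$ is a \emph{configuration} of $n\geq4$ vectors, any three of which are linearly independent, and
\[
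m:=\floor{(n-4)/2}.
\]

\subsection{Levels and Dependency Patterns}

The great circles $H_i=\{u\in S^2: \langle v_i,u\rangle=0\}$ form an arrangement $\arr(V)$ with vertices, edges, and cells. The \emph{signature} of a face is the vector $(\sgn\langle v_i,u\rangle)_{i\in[n]}$ for $u$ in its relative interior, and its \emph{level} is the number of negative entries. We write $f_{0,t}(V)$ for the number of cells of level $t$, and $f_{2,\leq k}(V)$ for the number of vertices of level at most $k$. The configuration is \emph{coneighborly} if every open linear halfspace contains at least $m+1$ of its vectors. Since every face has a vertex of no larger level in its closure, this is equivalent to $f_{2,\leq m}(V)=0$.

A \emph{dependency pattern} is the sign vector of the coefficients in a non-trivial relation $\sum_i\lambda_iv_i=0$. Let $f^*_{s,t}(V)$ count the patterns with $s$ non-zero entries, $t$ of them negative, and put $f^*_{s,\leq1}:=f^*_{s,0}+f^*_{s,1}$.

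\begin{theorem}[\cite{SW}]\label{thm:fstar}
For each $s\leq n$, every coneighborly configuration maximizes both $f^*_{s,0}$ and $f^*_{s,\leq1}$ among configurations of $n$ vectors.
\end{theorem}

Under Gale duality, the first assertion is a case of McMullen's Upper Bound Theorem~\cite{McM}; see also Welzl~\cite{Wel}. The two assertions together are the case $d=n-4$ of the conjecture of Eckhoff, Linhart, and Welzl on sublevels of $n$ hemispheres in $S^d$; see \cite[Sec.~3]{SW}.

\subsection{Spherical Arc Drawings of $K_n$}

Scale the vectors to unit length and join each pair by the shorter great-circle arc. Let $\cross(V)$ be the number of pairs of arcs that cross.

\begin{theorem}[\cite{SW}]\label{thm:cr}
Every configuration satisfies
\[
\cross(V)\geq X(n):=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor,
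\]
and coneighborly configurations attain the bound.
\end{theorem}

The equality case goes back to Wagner~\cite{Wag}. For straight-line drawings, the bound is due to Lov\'asz, Vesztergombi, Wagner, and Welzl~\cite{LVWW} and to \'Abrego and Fern\'andez-Merchant~\cite{AF}. Zeng~\cite{Zeng} recently extended it to uniform oriented matroids of rank $3$; we know that work only through its main statement and have not compared its method with ours. A preprint of OpenAI~\cite{OAI} proves the bound for all drawings of $K_n$ by a polynomial method; see the expositions~\cite{Bal,Sal}. For spherical arc drawings, these statements bound one weighted sum of the numbers $g_{1,k}$ defined below (see Equation~\eqref{eq:cr}), whereas the main theorem of~\cite{SW} bounds each of them.

\subsection{The $g$-Matrix and Halving Colorings}\label{sec:g}

We recall the definitions from~\cite{SW}. In a generic continuous motion from one configuration to another, the signatures change only at finitely many \emph{mutations}, at each of which a single triple $R\subset[n]$ of vectors changes its orientation. A small triangular cell $\sigma$ bounded by the circles $H_i$, $i\in R$, then shrinks to a point and is replaced by a triangle $\tau$. The signatures of $\sigma$ and $\tau$ are opposite on $R$ and equal elsewhere. The same happens at the antipodal point, and faces outside the closures of these triangles keep their signatures.

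Such a triangle has \emph{type} $(j,k)$ if its signature has $j$ negative entries in $R$ and $k$ outside $R$. If $\tau$ has type $(j,k)$, then $\sigma$ has type $(3-j,k)$ and $-\tau$ has type $(3-j,n-3-k)$.

\begin{definition}[$g$-matrix of a pair]
For a generic motion from $V$ to $W$, let $g_{j,k}(V\to W)$ be the number of triangles of type $(j,k)$ that appear, minus the number that disappear.
\end{definition}

These numbers add up when motions are concatenated, they vanish unless $0\leq j\leq 3$ and $0\leq k\leq n-3$, and they satisfy
\begin{equation}\label{eq:skew}
g_{j,k}=-g_{3-j,k}=-g_{j,n-3-k}.
\end{equation}
So it suffices to know the \emph{small $g$-matrix}, formed by the entries with $j\in\{0,1\}$ and $0\leq k\leq m$. The following identities are from~\cite{SW,SW2}; we prove them by direct counting in Section~\ref{sec:mut}.

\begin{lemma}\label{lem:count}
Let $g_{j,k}=g_{j,k}(V\to W)$. For $0\leq k\leq n-3$,
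\begin{align}
f_{2,\leq k}(W)-f_{2,\leq k}(V)&=3g_{0,k}+g_{1,k},\label{eq:vertices}\\
f_{0,k}(W)-f_{0,k}(V)&=g_{0,k}+g_{1,k-1}-g_{1,k-2}-g_{0,k-3}.\label{eq:cells}
\end{align}
Consequently, $g(V\to W)$ does not depend on the motion, and it is unchanged if either configuration is relabeled, rotated, or positively rescaled. Moreover, for $4\leq s\leq n$,
\begin{equation}\label{eq:dep}
f^*_{s,t}(V)-f^*_{s,t}(W)=\sum_{j,k}\binom{k}{t-j}\binom{n-3-k}{s-3-t+j}g_{j,k}.
\end{equation}
\end{lemma}

\begin{example}[Two reference configurations]\label{ex:cyclic}
For $t_1<\dots<t_n$, let $\cyclic$ consist of the vectors $(1,t_i,t_i^2)$, and $\cocyclic$ of the vectors $(-1)^i(1,t_i,t_i^2)$. The latter is coneighborly. Indeed, the signature of a vertex has the form $(\sgn((-1)^iq(t_i)))_i$ for a quadratic polynomial $q$ with two roots among the $t_i$. Its $n-2$ non-zero entries alternate, so at least $m+1$ of them are negative.
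\end{example}

Put $g(V):=g(\cocyclic\to V)$ and $g^*(V):=g(V\to\cyclic)$. The main theorem reads as follows.

\begin{theorem}[\cite{SW}]\label{thm:main}
For every configuration $V$ and $0\leq k\leq m$,
\[
g_{0,k}(V)=\binom{k+2}2-g^*_{0,k}(V)\geq0,\qquad
g_{1,k}(V)=(k+1)n-3\binom{k+2}2-g^*_{1,k}(V)\geq0.
\]
Both inequalities are equalities if $V$ is coneighborly.
\end{theorem}

The statement about $g_{0,k}$ is implicit in~\cite{Wel}; the substance of the theorem is the statement about $g_{1,k}$.

A \emph{halving coloring} of $V$ is given by a plane through the origin that avoids $V$ and has exactly $\floor{n/2}$ vectors on its positive side. These vectors are red and the others are blue. A vertex on $H_i\cap H_j$ is \emph{monochromatic} if $v_i$ and $v_j$ have the same color, and \emph{bichromatic} otherwise. Let $M_k$ and $B_k$ be the numbers of monochromatic and bichromatic vertices of level at most $k$. Theorem~\ref{thm:main} follows from two propositions, proved in Section~\ref{sec:main}.

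\begin{proposition}\label{prop:formula}
For every halving coloring of $V$ and $0\leq k\leq m$,
\[
g_{0,k}(V)=\tfrac12B_k,\qquad g_{1,k}(V)=M_k-\tfrac12B_k.
\]
\end{proposition}

\begin{proposition}\label{prop:charge}
For every halving coloring of $V$ and $0\leq k\leq m$, we have $B_k\leq2M_k$.
\end{proposition}

The proof in~\cite[Sec.~5]{SW} places the vectors on a cylinder and lifts them to rank $4$. It then follows certain \emph{$k$-arcs} of an arrangement in $S^3$ as the origin moves along the axis, excludes two types of transitions, and uses the known level counts of neighborly configurations in rank $4$. Our argument was found by replacing that cylinder with two parallel planes, after which none of these steps is needed.

The tools that remain are classical. Our two-colored point sets are affine Gale diagrams~\cite[Ch.~6]{Zie}. Sharir and Welzl~\cite{ShW} related the bichromatic balanced lines of Pach and Pinchasi~\cite{PP} to the Generalized Lower Bound Theorem; see also~\cite{ORS}. Following the order of points under a rotating direction is the method of circular sequences of Goodman and Pollack~\cite{GP}, which underlies the bounds for $(\leq k)$-edges in~\cite{AF,LVWW}.

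\begin{proof}[Proof of Theorem~\ref{thm:fstar}]
There are no patterns with $s\leq3$, so let $s\geq4$. For $0\leq k\leq m$, put $k':=n-3-k>k$ and
\[
\alpha_k:=\binom{k'}{s-3}-\binom{k}{s-3},\qquad \beta_k:=k\binom{k'}{s-4}-k'\binom{k}{s-4}.
\]
Apply \eqref{eq:dep} with $t=0,1$, and combine the terms for $k$ and $k'$ using \eqref{eq:skew}. This gives
\begin{align}
f^*_{s,0}(\cocyclic)-f^*_{s,0}(V)&=\sum_{k=0}^m\alpha_k\,g_{0,k}(V),\notag\\
f^*_{s,\leq1}(\cocyclic)-f^*_{s,\leq1}(V)&=\sum_{k=0}^m\big((\alpha_k+\beta_k)\,g_{0,k}(V)+\alpha_k\,g_{1,k}(V)\big).\label{eq:leq1}
\end{align}
Clearly $\alpha_k\geq0$. If $s=4$, then $\alpha_k+\beta_k=0$. If $s\geq5$, then $\beta_k\geq0$, because $\beta_0=0$ and $\frac1x\binom{x}{s-4}=\frac1{s-4}\binom{x-1}{s-5}$ is non-decreasing on the positive integers. By Theorem~\ref{thm:main}, both differences are non-negative, and they vanish for coneighborly $V$.
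\end{proof}

\section{Counting Crossings}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Four vectors support exactly two dependency patterns, $F$ and $-F$. The arcs $v_av_b$ and $v_cv_d$ cross if and only if a positive combination of $v_a,v_b$ equals a positive combination of $v_c,v_d$. So if $F$ has two entries of each sign, the quadruple contributes one crossing. Otherwise it contributes none, and exactly one of $\pm F$ is counted by $f^*_{4,\leq1}$. Hence $\cross(V)=\binom n4-f^*_{4,\leq1}(V)$, and \eqref{eq:leq1} with $s=4$ becomes
\begin{equation}\label{eq:cr}
\cross(V)=\cross(\cocyclic)+\sum_{k=0}^m(n-3-2k)\,g_{1,k}(V).
\end{equation}
By Theorem~\ref{thm:main}, it remains to show that $\cross(\cocyclic)=X(n)$.

The dependency among the vectors of $\cyclic$ with indices $i_1<\dots<i_4$ has coefficients $\prod_{r\neq l}(t_{i_l}-t_{i_r})^{-1}$, $1\leq l\leq 4$, whose signs alternate. In $\cocyclic$ the signs are therefore $(-1)^{i_l-l}$. The numbers $i_l-l$ form an arbitrary multiset of size four in $\{0,\dots,n-4\}$, and there is a crossing if and only if two of them are even and two are odd. This range contains $\floor{\frac{n-2}2}$ even and $\floor{\frac{n-3}2}$ odd numbers, so
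\[
\cross(\cocyclic)=\binom{\floor{n/2}}2\binom{\floor{(n-1)/2}}2=X(n).\qedhere
\]
\end{proof}

\section{Mutations and Face Numbers}\label{sec:mut}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose that $\sigma$ is replaced by a triangle $\tau$ of type $(j,k)$ and signature $Y$. For $i\in R$, consider the corner opposite to the side on $H_i$. Its $i$th sign changes from $-Y_i$ to $Y_i$. So its level drops from $k+1$ to $k$ if $Y_i=+1$, and rises from $k$ to $k+1$ if $Y_i=-1$. In other words:
\begin{equation}\label{eq:corner}
\text{the corner opposite to $H_i$ changes $f_{2,\leq k}$ by $Y_i$, and no $f_{2,\leq l}$ with $l\neq k$.}
\end{equation}
The three corners together contribute $3,1,-1,-3$ for $j=0,1,2,3$. An appearance of type $(3-j,k)$ is a disappearance of type $(j,k)$, so summing over the motion gives \eqref{eq:vertices}.

A triangle of type $(j,l)$ is a cell of level $j+l$. Hence $f_{0,k}$ changes by $\sum_jg_{j,k-j}$, which is \eqref{eq:cells} by \eqref{eq:skew}. By induction on $k$, equations \eqref{eq:cells} and \eqref{eq:vertices} determine first $g_{0,k}$ and then $g_{1,k}$ from the face numbers of $V$ and $W$. This proves the invariance claims.

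For \eqref{eq:dep}, let $F$ be a sign vector with support $S$, where $|S|=s$. By Stiemke's theorem of the alternative~\cite{Sti}, $F$ fails to be a dependency pattern if and only if there is a $u$ for which the numbers $F_i\langle v_i,u\rangle$, $i\in S$, are non-negative and not all zero. At most two of them vanish, and the corresponding vectors are independent, so a perturbation of $u$ makes them all positive. Thus $F$ fails to be a dependency pattern exactly when $F|_S$ is the signature of a cell of the subarrangement $\{H_i:i\in S\}$.

A mutation changes the cells of this subarrangement only if $S\supseteq R$, and then the same triangles appear and disappear as in the full arrangement. A triangle of type $(j,k)$ has level $t$ in the subarrangement for exactly $\binom k{t-j}\binom{n-3-k}{s-3-t+j}$ sets $S\supseteq R$ of size $s$. Summing over the motion gives \eqref{eq:dep}.
\end{proof}

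\section{Non-Negativity of the $g$-Matrix in Rank $3$}\label{sec:main}

Every configuration has a halving coloring. To see this, turn an oriented plane by $\pi$ about a generic line through the origin. The number of vectors on its positive side moves in unit steps from some $c$ to $n-c$, and so takes the value $\floor{n/2}$.

Fix a halving coloring. After a rotation and positive rescaling, we may write
\[
v_i=\eps_i\,(1,p_i),\qquad p_i\in\R^2,
\]
where $\eps_i=+1$ for red and $\eps_i=-1$ for blue. We give $p_i$ the color of $v_i$. No three of these points are collinear. The two \emph{poles} $\pm(1,0,0)$ lie on none of the circles $H_i$, and their signatures are $\pm\eps$.

Any other $u\in S^2$ defines an oriented line $\{p:\langle u,(1,p)\rangle=0\}$. We say that $p$ is \emph{above} this line if $\langle u,(1,p)\rangle>0$, and \emph{below} it if $\langle u,(1,p)\rangle<0$. The vertices of $\arr(V)$ correspond to the oriented lines through two of the points, and
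\[
\text{level}=\#\{\text{red points below the line}\}+\#\{\text{blue points above the line}\}.
\]
The levels of the two orientations of such a line add up to $n-2$.

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
The configuration $\cocyclic$ already has the above form, with $\floor{n/2}$ red points. Relabel $V$ so that the colors agree, and move the points of $\cocyclic$ generically in the plane to those of $V$, keeping their colors. Initially $B_k=M_k=0$, by Example~\ref{ex:cyclic}. So $B_k+M_k=3g_{0,k}(V)+g_{1,k}(V)$ at the end, by \eqref{eq:vertices}. It remains to show that $B_k=2g_{0,k}(V)$. For this it suffices that an appearing triangle $\tau$ of type $(j,k)$ changes $B_k$ by $2,0,0,-2$ for $j=0,1,2,3$, respectively.

Let $Y$ be the signature of $\tau$. By \eqref{eq:corner}, the change is $0$ if $R$ is monochromatic. Otherwise it is $Y_i+Y_{i'}$, where $i,i'$ are the two indices in $R$ of equal color, because the bichromatic corners are those opposite to $H_i$ and $H_{i'}$.

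The three circles indexed by $R$ cut $S^2$ into eight triangles with distinct sign patterns, and $\tau$ is one of them. It contains no pole, since it emerges from a point on these circles and the poles stay off all circles. Hence $Y|_R\neq\pm\eps|_R$.

If $j\in\{0,3\}$, then $Y|_R$ is constant, so $R$ is not monochromatic and the change is $2$ or $-2$, respectively. If $j\in\{1,2\}$ and $R$ is not monochromatic, then $Y_i=Y_{i'}$ would force $Y|_R=\pm\eps|_R$, so the change is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:charge}]
A small perturbation preserves $B_k$ and $M_k$, so assume that no two lines spanned by the points are parallel. For $w\in S^1$, call $\langle w,p\rangle$ the \emph{height} of $p$. For each $w$, at most one pair of points has equal heights. Define the \emph{rank} $r_a(w)$ of a red point $a$ as the number of red points strictly lower than $a$, and the rank $r_b(w)$ of a blue point $b$ as the number of blue points strictly higher than $b$. The formula for the level shows:
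\begin{itemize}
\item[$(*)$] If a line with upward normal $w$ has $a$ on or above it and $b$ on or below it, then its level is at most $r_a(w)+r_b(w)$. Equality holds if it passes through both points.
\end{itemize}

Let $\ell$ be an oriented line of level at most $k$ through a red point $a$ and a blue point $b$, with upward normal $w_0$. Rotate $w$ from $w_0$ to $-w_0$ through the half-circle on which $a$ is higher than $b$. By $(*)$, the sum $r_a+r_b$ is at most $k$ at the start and at least $n-2-k>k$ at the end. It changes only when $a$ or $b$ passes a point of its own color, and then by one.

Let $w^*$ be the first direction at which the sum steps from $k$ to $k+1$. Ties do not count towards ranks, so
\begin{equation}\label{eq:ranks}
r_a(w^*)+r_b(w^*)=k.
\end{equation}
Let $\ell^*$ be the line through the two tied points, with upward normal $w^*$. It is monochromatic and contains $a$ or $b$. Since $a$ is higher than $b$, its level is at most $k$, by $(*)$. Assign to $\ell$ the line $\ell^*$ together with the sense of the rotation, clockwise or counterclockwise.

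This assignment is injective. The line $\ell^*$ determines $w^*$. The sense of rotation determines which of the two points on $\ell^*$ is about to gain rank, and that point is one of $a,b$. The other one has the opposite color and its rank is given by \eqref{eq:ranks}. This identifies it, because the points of that color have distinct heights at $w^*$. Finally, only one orientation of the line $ab$ has level at most $k$. Hence $B_k\leq2M_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:formula} and~\ref{prop:charge} give $g_{0,k}(V)\geq0$ and $g_{1,k}(V)\geq0$. If $V$ is coneighborly, then $B_k=M_k=0$, so both numbers vanish.

Since $g(V)+g^*(V)=g(\cyclic)$, it remains to evaluate Proposition~\ref{prop:formula} for $\cyclic$. The points $(t_i,t_i^2)$ form a convex $n$-gon, and a vertical line gives a halving coloring whose color classes are two boundary arcs, each with at least $m+2$ points. For $0\leq t\leq m$, the vertices of $\arr(\cyclic)$ of level $t$ correspond to the $n$ chords $\{i,i+t+1\}$, with indices modulo $n$. Each of the two color changes on the boundary is spanned by $t+1$ of these chords, and no chord spans both. Summing over $t\leq k$ gives $B_k=2\binom{k+2}2$ and $B_k+M_k=(k+1)n$. Therefore
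\[
g_{0,k}(\cyclic)=\binom{k+2}2,\qquad g_{1,k}(\cyclic)=(k+1)n-3\binom{k+2}2.\qedhere
\]
\end{proof}

\end{document}
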